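\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[vmargin=1in,hmargin=1.4in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\demph}{\textbf}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\FinSet}{\mathsf{FinSet}}
\newcommand{\CHaus}{\mathsf{CHaus}}
\newcommand{\CL}{\mathsf{ContLat}}
\newcommand{\Part}{\mathsf{Part}}
\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\PS}{\mathscr{P}}
\newcommand{\calF}{\mathscr{F}}
\newcommand{\calB}{\mathscr{B}}
\newcommand{\up}{{\uparrow}}

\title{Pushforward monads via finite partitions}
\author{Claude}
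\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pushing the exception, monoid action and powerset monads forward along $\FinSet \hookrightarrow \Set$ gives, by a theorem of Do\~na Mateo, the monads for pointed compact Hausdorff spaces, compact Hausdorff spaces with an action, and continuous lattices. We give a short elementary proof. All three pushforwards are computed by a single observation: a filter or ultrafilter on a set is the same as a compatible family of filters or ultrafilters on its finite partitions. No distributive law or duality is needed. We also identify the algebras directly, without assuming the theorems of Manes and Day.
\end{abstract}

\section*{Introduction}

Every monad $T$ on the category of finite sets has a canonical extension to all sets, its pushforward $i_\# T$ along the inclusion $i \colon \FinSet \hookrightarrow \Set$. The construction, due to Street~\cite{Street}, is a right Kan extension, and gives little hint of what the algebras will be. When $T$ is the identity, the pushforward is the ultrafilter monad by Kennison and Gildenhuys~\cite{KG}, so the algebras are compact Hausdorff spaces by Manes~\cite{Manes}. Do\~na Mateo~\cite{DM} found the algebras in three further cases, in the theorem stated below. We know of two earlier approaches to these computations.
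\begin{itemize}
\item The original proof~\cite[\S3]{DM} obtains comparison maps from an adjunction between categories of monads, and inverts them case by case. For the exception and action monads, it uses the theorem of Kennison and Gildenhuys and builds the candidate monads from distributive laws. The algebras then come from Manes's theorem and from Day's theorem~\cite{Day} that the algebras of the filter monad are the continuous lattices.
\item Lenke, Urbat, Milius and Wittrock~\cite[\S\S4--5]{LUMW} give a shorter computation for the powerset monad. They rewrite the pushforward as a codensity monad, and apply a general presentation theorem to the self-duality of finite semilattices and their density in all semilattices. (Nickel~\cite{Nickel} has given a strict form of the general theorem.) This yields the filter monad, and Day's theorem is still needed to reach continuous lattices.
\end{itemize}

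We start instead from the expected category of algebras. Its free objects already form a monad, and to recognise this monad as the pushforward of its restriction one only has to check that a certain function is bijective. In every case the reason is the same: the axioms for filters and ultrafilters mention at most two subsets at a time. In particular, finite Boolean algebras of subsets suffice even for the powerset monad, and the theory of semilattices plays no part.

In Section~\ref{sec:pf} we make this precise in two short lemmas, which take the place of the machinery listed above. The description of ultrafilters by partitions goes back to Galvin and Horn; see Leinster~\cite[\S1]{Leinster}. The limit over finite quotients is familiar from profinite monads, as in Reggio~\cite[\S2.2]{Reggio}, and finite Boolean algebras are used for the ultrafilter monad in~\cite{LUMW}.

In Sections~\ref{sec:alg} and~\ref{sec:examples} we describe the free objects and prove monadicity, so the theorems of Manes and Day are proved here rather than quoted. The ideas in this part are classical. The monadicity criterion is a variant of Linton's~\cite{Linton}, and its use for spaces is close to Par\'e's argument in~\cite[\S VI.9]{MacLane}. The free continuous lattice is Day's, and describing a quotient lattice by least representatives is the method of kernel operators in~\cite{Gierz}. Another simple proof of Day's theorem, over $T_0$ spaces, was given by Escard\'o~\cite{Escardo}. Beyond basic category theory, we assume only three textbook facts of general topology, stated in Subsection~\ref{ssec:spaces}. The result is the following.

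\begin{theorem*}[Do\~na Mateo]
Let $E$ be a finite set and $M$ a finite monoid. Up to isomorphism of categories over $\Set$:
\begin{enumerate}[(i)]
\item the algebras of $i_\#((\cdot)+E)$ are the compact Hausdorff spaces $K$ equipped with a function $E \to K$, with continuous maps under $E$ as morphisms;
\item the algebras of $i_\#(M \times (\cdot))$ are the compact Hausdorff spaces with a continuous left action of the discrete monoid $M$, with continuous equivariant maps as morphisms;
\item the algebras of $i_\#\PS$, where $\PS$ is the powerset monad on $\FinSet$, are the continuous lattices, with maps preserving all meets and directed joins as morphisms.
\end{enumerate}
\end{theorem*}

\section{Recognising pushforwards}\label{sec:pf}

In this section, we give a criterion for a monad on $\Set$ to be a pushforward, and check it for the functors we need.

Let $T$ be a monad on $\FinSet$. Its \demph{pushforward} $i_\#T$ is the right Kan extension $R$ of $iT$ along $i$. If $\varepsilon \colon Ri \to iT$ is the counit of this extension, the unit and multiplication of $R$ are the unique natural transformations satisfying
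\begin{equation}\label{eq:structure}
\varepsilon \cdot \eta^R i = i\eta^T
\qquad\text{and}\qquad
\varepsilon \cdot \mu^R i = i\mu^T \cdot \varepsilon T \cdot R\varepsilon .
\end{equation}

For a set $X$, let $\Part(X)$ be the poset of partitions of $X$ into finitely many nonempty blocks. We regard a partition $P$ as a finite set with a quotient map $q_P \colon X \to P$. When $P$ refines $Q$ there is a unique map $P \to Q$ under $X$, and this makes $\Part(X)$ a full subcategory of $X{\downarrow}i$. It is nonempty, and any two of its elements have a common refinement.

\begin{definition}
A functor $S \colon \Set \to \Set$ is \demph{$i$-determined} if, for every set $X$, the maps $Sq_P$ induce a bijection
\[ SX \longrightarrow \lim_{P \in \Part(X)} SP. \]
\end{definition}

This is a concrete form of the condition of the same name in~\cite{DM}, which is the limit property of Ad\'amek and Sousa~\cite{AS}.

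\begin{lemma}\label{lem:recognise}
Let $S$ be an $i$-determined monad on $\Set$ that sends finite sets to finite sets, and let $T$ be its restriction to $\FinSet$. Then $S \cong i_\#T$ as monads.
\end{lemma}
\begin{proof}
A function $f$ from $X$ to a finite set factors through $q_P$ iff $P$ refines the partition into nonempty fibres of $f$, and then it does so uniquely. So the inclusion $\Part(X) \hookrightarrow X{\downarrow}i$ has a right adjoint, and is therefore initial. Hence the cone $(Sf)_{f \in X{\downarrow}i}$ is a limit cone. By the pointwise formula~\cite[\S X.3]{MacLane}, $S$ is the right Kan extension of $Si = iT$ along $i$, with the identity as counit. The equations~\eqref{eq:structure} now read $\eta^S i = i\eta^T$ and $\mu^S i = i\mu^T$, and they hold by the definition of $T$.
\end{proof}

\begin{definition}
A \demph{filter} on $X$ is a set $\calF$ of subsets of $X$ such that $X \in \calF$ and, for all $A, B \subseteq X$,
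\[ A \cap B \in \calF \iff A \in \calF \text{ and } B \in \calF. \]
We allow $\varnothing \in \calF$. It is an \demph{ultrafilter} if also $A \in \calF \iff X \setminus A \notin \calF$ for all $A \subseteq X$. Filters form a functor $F$, with $Ff(\calF) = \{B \mid f^{-1}B \in \calF\}$, and ultrafilters form a subfunctor $\beta$. We write $\up A$ for the filter of supersets of $A$.
\end{definition}

On a finite set, each filter is $\up A$ for a unique $A$, namely the intersection of its members, and it is an ultrafilter iff $A$ is a singleton.

\begin{lemma}\label{lem:glue}
The functors $F$ and $\beta$ are $i$-determined. So is $M \times \beta(\cdot) + E$, for any sets $M$ and $E$.
\end{lemma}
\begin{proof}
Taking preimages under $q_P$ identifies the subsets of $P$ with the Boolean algebra $\calB_P$ of unions of blocks. Under this identification, $Fq_P$ is the restriction $\calF \mapsto \calF \cap \calB_P$, and the transition maps are restrictions too. The powerset of $X$ is the directed union of the $\calB_P$, so a subset $\calF$ of it is the same as a compatible family of subsets $\calF \cap \calB_P$. Each instance of the filter or ultrafilter axioms concerns at most two sets $A$ and $B$, and so takes place inside some $\calB_P$. Thus $\calF$ is a filter, or an ultrafilter, iff all of its restrictions are. This proves the claim for $F$ and $\beta$.

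The last functor is a coproduct of copies of $\beta$ and of the constant functor $1$. As $\Part(X)$ is connected, any compatible family lies in a single summand, and the claim follows.
\end{proof}

This already computes the pushforward of the powerset monad. Recall that the \demph{filter monad} is the functor $F$ with unit $x \mapsto \up\{x\}$, where the Kleisli extension of $f \colon X \to FY$ is
\begin{equation}\label{eq:kleisli}
\calF \longmapsto \bigcup_{A \in \calF}\, \bigcap_{x \in A} f(x).
\end{equation}
(The monad laws will also follow from Lemma~\ref{lem:free}.)

\begin{corollary}\label{cor:filter}
The filter monad is isomorphic to $i_\#\PS$.
\end{corollary}
\begin{proof}
If $f(x) = \up g(x)$ for all $x$, then~\eqref{eq:kleisli} sends $\up A$ to $\bigcap_{x \in A} \up g(x) = \up \bigcup_{x \in A} g(x)$. So on finite sets the bijections $A \mapsto \up A$ respect units and Kleisli extensions, and $F$ restricts to $\PS$. Apply Lemmas~\ref{lem:recognise} and~\ref{lem:glue}.
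\end{proof}

\section{Recognising algebras}\label{sec:alg}

In this section, we reduce monadicity to two conditions on surjections. Let $\cat{C}$ be a category of structured sets: it has a faithful functor to $\Set$, which we omit from the notation, and two structures on a set are equal if the identity function is an isomorphism between them. Suppose that there is a free object $SX$ on each set $X$, so that $S$ is a monad on $\Set$. For a function $f \colon J \to C$ from a set to an object, let $\bar f \colon SJ \to C$ be the morphism extending it.

\begin{definition}
A function $q \colon C \to X$ from an object to a set is \demph{compatible} if $qf = qg$ implies $q\bar f = q\bar g$, for all sets $J$ and functions $f, g \colon J \to C$.
\end{definition}

\begin{proposition}\label{prop:monadic}
The comparison functor $\cat{C} \to \Set^S$ is an isomorphism, provided that:
\begin{enumerate}[(a)]
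\item if $q \colon C \to C'$ is a surjective morphism and $h \colon C' \to C''$ is a function between objects such that $hq$ is a morphism, then $h$ is a morphism;
\item if $q \colon C \to X$ is a compatible surjection, then $X$ has a structure making $q$ a morphism.
\end{enumerate}
\end{proposition}
\begin{proof}
The comparison functor is faithful, and equips $C$ with the surjective morphism $e_C \colon SC \to C$ extending $1_C$. If $h \colon C \to C'$ is a map of algebras, then $he_C = e_{C'} \cdot Sh$ is a morphism, and so is $h$ by~(a). The functor is therefore full. Taking $h$ to be an identity function shows that it is injective on objects.

Let $a \colon SX \to X$ be an algebra. It is surjective, and it is compatible because
\[ a\bar f = a \cdot \mu_X \cdot Sf = a \cdot S(af) \]
for every $f \colon J \to SX$. By~(b), $X$ has a structure making $a$ a morphism. Since $a$ extends $1_X$, it equals $e_X$.
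\end{proof}

\section{Spaces and lattices}\label{sec:examples}

We now prove the theorem. In each case we write down the free objects and check conditions (a) and~(b).

\subsection{Points and monoid actions}\label{ssec:spaces}

We use the following facts; see~\cite[Ch.~3]{HS} for the first and~\cite[Ch.~I, \S\S9.4 and~10.4]{Bourbaki} for the others.
\begin{enumerate}[label=(T\arabic*)]
\item The sets $\beta X$ carry compact Hausdorff topologies for which the maps $\beta f$ are continuous, and every function from $X$ to a compact Hausdorff space extends uniquely along $x \mapsto \up\{x\}$ to a continuous map on $\beta X$.
\item A continuous surjection between compact Hausdorff spaces is a quotient map.
\item The quotient of a compact Hausdorff space $K$ by an equivalence relation that is closed in $K \times K$ is compact Hausdorff.
\end{enumerate}

Parts (i) and (ii) are instances of one statement. Let $M$ be a finite monoid and $E$ a finite left $M$-set. The adjunction between finite sets and finite $M$-sets under $E$ induces a monad $T = M \times (\cdot) + E$ on $\FinSet$. Let $\CHaus_{M,E}$ be the category of compact Hausdorff spaces $K$ with a left action of $M$ by continuous maps and an equivariant function $p \colon E \to K$. Its morphisms are the continuous equivariant maps under $E$.

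\begin{theorem}\label{thm:spaces}
There is an isomorphism $\Set^{i_\#T} \cong \CHaus_{M,E}$ over $\Set$.
\end{theorem}
\begin{proof}
Let $SX = M \times \beta X + E$, a finite sum of compact Hausdorff spaces, with action $m(n,u) = (mn,u)$ and the given action on $E$. A morphism $SX \to K$ has the form $(m,u) \mapsto m\,g(u)$, $e \mapsto p(e)$, for a unique and arbitrary continuous $g \colon \beta X \to K$. By~(T1), $S$ is thus the free object functor. We have $\beta X \cong X$ for finite $X$, and the finite objects of $\CHaus_{M,E}$ are just the finite $M$-sets under $E$. So the adjunction restricts to the one defining $T$, and $S \cong i_\#T$ by Lemmas~\ref{lem:recognise} and~\ref{lem:glue}.

It remains to apply Proposition~\ref{prop:monadic}. In~(a), the function $h$ is continuous by~(T2), and it is an equivariant map under $E$ because $hq$ and the surjection $q$ are. For~(b), let $q \colon K \to X$ be a compatible surjection, and let $R = \{(c,c') \mid qc = qc'\}$, with projections $f, g \colon R \to K$. The continuous equivariant map $(\bar f, \bar g) \colon SR \to K \times K$ extends the inclusion of $R$, and takes values in $R$ by compatibility. So its image is $R$, which is therefore closed and stable under $M$. By~(T3), the quotient topology on $X$ is compact Hausdorff. The action descends to an action on $X$ by continuous maps, and $qp \colon E \to X$ completes the required structure.
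\end{proof}

Taking $M = 1$ gives part (i) of the theorem, and taking $E = \varnothing$ gives part~(ii).

\subsection{Continuous lattices}

In a complete lattice, write $y \ll x$ if every directed set $D$ with $x \le \bigvee D$ has an element above $y$. (Directed sets are nonempty.) The set $\{y \mid y \ll x\}$ is closed under finite joins, hence directed, and is bounded above by $x$. The lattice is \demph{continuous} if this set has join $x$ for every $x$. Let $\CL$ be the category of continuous lattices and maps preserving all meets and directed joins.

\begin{lemma}[Day]\label{lem:free}
Ordered by inclusion, $FX$ is the free continuous lattice on $X$, and the induced monad on $\Set$ is the filter monad.
\end{lemma}
\begin{proof}
Meets in $FX$ are intersections and directed joins are unions. Hence $\up A \ll \calF$ whenever $A \in \calF$, and we have
\[ \calF = \bigcup_{A \in \calF} \up A \qquad\text{and}\qquad \up A = \bigcap_{x \in A} \up\{x\}, \]
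where the union is directed. So $FX$ is continuous, and the only morphism that can extend a function $f \colon X \to L$ into a continuous lattice is given by the directed join
\begin{equation}\label{eq:liminf}
\bar f(\calF) = \bigvee_{A \in \calF}\, \bigwedge_{x \in A} f(x).
\end{equation}
This function does extend $f$ and preserve directed unions; in particular, it is monotone. To see that it preserves meets, let $y \ll \bigwedge_j \bar f(\calF_j)$ and put $B = \{x \mid y \le f(x)\}$. By~\eqref{eq:liminf}, $B$ contains a member of each $\calF_j$. So $B \in \bigcap_j \calF_j$, and $y \le \bar f(\bigcap_j \calF_j)$. Taking the join over $y$ gives $\bigwedge_j \bar f(\calF_j) \le \bar f(\bigcap_j \calF_j)$, and monotonicity gives the reverse inequality. Finally, for $L = FY$ formula~\eqref{eq:liminf} is~\eqref{eq:kleisli}.
\end{proof}

The next statement is part (iii) of the theorem.

\begin{theorem}\label{thm:lattices}
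There is an isomorphism $\Set^{i_\#\PS} \cong \CL$ over $\Set$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:filter} and Lemma~\ref{lem:free}, it is enough to check the conditions of Proposition~\ref{prop:monadic} for $\CL$.

For~(a), a surjective morphism $q$ has the monotone section $s(x) = \bigwedge\{c \mid x \le qc\}$. If $hq$ is a morphism and $D$ is directed, then $h(\bigvee D) = hq(\bigvee sD) = \bigvee hD$. The same calculation applies to arbitrary meets.

For~(b), let $q \colon L \to X$ be a compatible surjection, and write $c \sim c'$ for $qc = qc'$. If $c_j \sim c'_j$ for all $j \in J$, then compatibility gives
\begin{equation}\label{eq:congruence}
\bigwedge_j c_j \sim \bigwedge_j c'_j
\qquad\text{and}\qquad
\bigvee_j c_j \sim \bigvee_j c'_j,
\end{equation}
the latter provided that $J$ is a directed poset and both families are monotone. Indeed, these meets and joins are the values of~\eqref{eq:liminf} at the filter $\{J\}$ and at the filter generated by the sets $\{j' \mid j' \ge j\}$, respectively.

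Comparing a fibre $q^{-1}(x)$ with a constant family in~\eqref{eq:congruence} shows that the fibre contains its meet, which we call $kx$. Thus $qk = 1$ and $kq \le 1$. Order $X$ by $x \le x'$ iff $kx \le kx'$. Then $q$ is monotone, since $c \le c'$ gives $c = c \wedge c' \sim c \wedge kqc'$, and so $kqc \le kqc'$. Therefore $k$ is left adjoint to $q$. It follows that $q$ preserves meets, so that $X$ is complete, and that $k$ preserves joins. For directed $D \subseteq L$, \eqref{eq:congruence} now gives
\[ \bigvee D \sim \bigvee kqD = k\Bigl(\bigvee qD\Bigr), \]
so $q$ preserves directed joins too.

Lastly, $X$ is continuous. If $c \ll kx$ and $x \le \bigvee D$ with $D \subseteq X$ directed, then $kx \le \bigvee kD$, so $c \le kd$ and hence $qc \le d$ for some $d \in D$. This shows that $qc \ll x$. Applying $q$ to the directed join $kx = \bigvee\{c \mid c \ll kx\}$ therefore exhibits $x$ as a join of elements $y \ll x$.
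\end{proof}

\end{document}
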